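\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\DD}{\mathcal{D}^b}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\gl}{\operatorname{gl.dim}}

\begin{document}

\title[Twisted $\frac12$-Calabi--Yau algebras]{A Dynkin classification of graded twisted $\frac12$-Calabi--Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
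\subjclass[2020]{16G10, 16E35, 16E65}

\begin{abstract}
Chan, Iyama and Marczinzik asked for a classification of twisted $\frac n2$-Calabi--Yau algebras of infinite global dimension, and noted that the question is open already for $n=1$. We answer it for well-graded algebras, showing that they correspond bijectively to square roots of the shift functor $[n]$. Every tilting module of pure grade $n$ yields such an algebra. For $n=1$, assuming that the degree zero part has finite global dimension, we list all the algebras of finite Cohen--Macaulay type up to derived equivalence. Every Dynkin diagram except $A_1$ and $A_2$ occurs. The problem for algebras which are not well-graded remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Nakayama functor $\nu$ of an Iwanaga--Gorenstein algebra $A$ is the Serre functor of its perfect derived category. One calls $A$ \emph{twisted $\frac m\ell$-Calabi--Yau} if $\nu^\ell(A)\cong A[m]$ \cite{HI,CDIM}. The case $\ell=1$ gives the self-injective algebras. In the next case, $\ell=2$ and $m=1$, finite global dimension leaves very few possibilities.

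\begin{theorem}[{\cite[Remark 1.4]{AI}}]\label{classical}
Over an algebraically closed field, a connected algebra of finite global dimension is twisted $\frac12$-Calabi--Yau if and only if it is Morita equivalent to the path algebra of a bipartite quiver of type $A_3$.
\end{theorem}

Chan, Iyama and Marczinzik \cite{CIM} proved that $A$ is twisted $\frac n2$-Calabi--Yau exactly when its duplicated algebra is minimal Auslander--Gorenstein of self-injective dimension $n+1$. They asked for a classification of these algebras, and pointed out that in infinite global dimension this is open even for $n=1$. Some examples come from tensoring the algebras of Theorem \ref{classical} with self-injective algebras, so no finite list can be expected.

For self-injective algebras there is a model for what an answer can look like. The well-graded ones are trivial extensions \cite{Ch}, and the representation-finite trivial extensions are governed by Dynkin diagrams \cite{HW,Ha}. The purpose of this paper is to prove both statements for $\ell=2$.

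We call a graded algebra $A=A_0\oplus A_1$ a \emph{well-graded twisted $\frac n2$-Calabi--Yau algebra} if it is Iwanaga--Gorenstein and $\nu^2(A)\cong A(2)[n]$ as graded complexes. An \emph{$n$-root} of an algebra $B$ is a tilting bimodule $R$ with $R\Lotimes_BR\cong B[n]$ as a complex of right modules (Definition \ref{root}). Our first result reads as follows.

\begin{theorem}[Theorem \ref{bijection}, Proposition \ref{infinite}]\label{main1}
Let $n\geq1$. The assignment $(B,R)\mapsto B\ltimes DR$ is a bijection between isomorphism classes of algebras with an $n$-root and isomorphism classes of well-graded twisted $\frac n2$-Calabi--Yau algebras. All of the latter have infinite global dimension.
\end{theorem}

Roots turn out to be plentiful.

\begin{theorem}[Theorem \ref{tilting}]\label{main2}
An algebra $C$ is a direct factor of the degree zero part of some well-graded twisted $\frac n2$-Calabi--Yau algebra if and only if it has a tilting module $T$ with $\Ext^i_C(T,C)=0$ for all $i\neq n$.
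\end{theorem}

For instance, when $n=1$, every connected acyclic quiver which is not linearly oriented of type $A$ occurs in this way. Nevertheless the algebras of finite type can be listed.

\begin{theorem}[Proposition \ref{finite}, Theorem \ref{classification}]\label{main3}
Let $A$ be a connected well-graded twisted $\frac12$-Calabi--Yau algebra with $\gl A_0<\infty$.
\begin{itemize}
\item[(1)] $A$ has finite Cohen--Macaulay type if and only if $A_0$ is derived equivalent to a product of $s$ copies of the path algebra of a Dynkin quiver, say of type $\Delta$.
\item[(2)] The pair $(\Delta,s)$ is a derived invariant of $A$. The pairs which occur, and the number of derived equivalence classes for each pair, are as follows.
\[
\begin{array}{l|c|c}
\Delta & s & \text{classes}\\ \hline
A_{4m-1}\ (m\geq1),\ D_{2m+1}\ (m\geq2),\ E_6 & \text{arbitrary} & 2\\
A_{4m+1}\ (m\geq1),\ D_{2m}\ (m\geq3) & \text{even} & 2\\
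D_4 & \text{even} & 3\\
A_{2m}\ (m\geq2),\ E_7,\ E_8 & \text{even} & 1
\end{array}
\]
\item[(3)] In this case $A$ has exactly $s|\Delta_0|(3h-4)/4$ indecomposable non-projective Cohen--Macaulay modules, where $h$ is the Coxeter number of $\Delta$.
\end{itemize}
\end{theorem}

These results do not solve the problem of \cite{CIM} in full, since we give no classification of the algebras which are not well-graded.

Several of our tools are known. Trivial extensions by cotilting bimodules, and their singularity categories, were studied by Minamoto and Yamaura \cite{MYa}, extending \cite{Ch,Ha}. The description of the singularity category that we use is due to Keller \cite{Ke}, and Lemma \ref{derived} follows Rickard's argument for $B\ltimes D B$ \cite{Ri1}. What we add is that a square root of the shift is exactly the datum behind the Calabi--Yau condition, together with the construction and the classification of such roots.

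The paper is arranged as follows. Section \ref{preli} collects facts on tilting bimodules, Dynkin quivers and orbit categories. In Section \ref{roots} we prove Theorems \ref{main1} and \ref{main2}. In Section \ref{Dynkin} we attach to each algebra of finite type an automorphism of $\ZZ\Delta$, show that it is a complete derived invariant, and determine its possible values. This gives Theorem \ref{main3}.

\medskip
\textbf{Notations.}
We fix an algebraically closed field $K$ and put $D=\Hom_K(-,K)$. Algebras are basic and finite dimensional, and modules are finitely generated right modules. We write $\DD(A)$ for the bounded derived category and $\Dsg(A)$ for its quotient by the perfect complexes. The Nakayama functor is $\nu=-\Lotimes_ADA$. For graded modules we put $M(1)_i=M_{i+1}$ and $(DM)_i=D(M_{-i})$. A trivial extension $B\ltimes W$ is graded with $B$ in degree $0$ and $W$ in degree $1$. Throughout, $n$ is a positive integer.

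\section{Preliminaries}\label{preli}

\subsection{Tilting bimodules}
A $C$-module $T$ is \emph{tilting} if it has finite projective dimension, $\Ext^{i}_C(T,T)=0$ for $i>0$, and $C$ lies in the thick subcategory of $\DD(C)$ generated by $T$. A $B$-$C$-bimodule $T$ is a \emph{tilting bimodule} if $T_C$ is tilting and $B\to\End_C(T)$ is bijective. Equivalently, $T$ is a two-sided tilting complex concentrated in degree zero.

The equivalences $-\Lotimes_BX:\DD(B)\to\DD(C)$ given by two-sided tilting complexes $X$ are called \emph{standard}. We use the following facts from \cite{Ri1,Ri2}.
\begin{itemize}
\item Derived equivalent algebras are related by a standard equivalence.
\item The inverse of $X$ is $X^{-1}=\RHom_C(X,C)$.
\item We have $DB\Lotimes_BX\cong X\Lotimes_CDC$ as complexes of bimodules.
\end{itemize}
Tensor-Hom adjunction gives
\begin{equation}\label{dual}
DX\cong\RHom_C(X,DC)\cong DC\Lotimes_CX^{-1}.
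\end{equation}

An algebra $A$ is \emph{Iwanaga--Gorenstein} if it has finite injective dimension on both sides. In this case $\Dsg(A)$ is equivalent to the stable category of Cohen--Macaulay modules \cite{Bu}. We say that $A$ has \emph{finite Cohen--Macaulay type} if this category has finitely many indecomposable objects up to isomorphism.

\subsection{Dynkin quivers}\label{height}
Let $Q$ be a Dynkin quiver of type $\Delta\neq A_1$, with Coxeter number $h$. The Auslander--Reiten quiver of $\DD(KQ)$ is $\ZZ\Delta$ \cite{Ha}. We have $\nu=\tau[1]$ and $[2]=\tau^{-h}$.

Since $\Delta$ is a tree, there is a \emph{height function} $\ZZ\Delta\to\ZZ$ which increases by one along every arrow. It is unique up to a constant. Hence each automorphism $g$ of $\ZZ\Delta$ raises all heights by the same integer $|g|$, and $g\mapsto|g|$ is a homomorphism. We have
\[
|\tau|=-2,\qquad |[1]|=h.
\]
We denote its kernel by $\Gamma$.

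\begin{prop}[{\cite{Rie}, \cite[Theorem 4.1]{MY}}]\label{auto}
\begin{itemize}
\item[(1)] The action on $\ZZ\Delta$ identifies the group of standard autoequivalences of $\DD(KQ)$, up to isomorphism, with $\Aut(\ZZ\Delta)$.
\item[(2)] If $\Delta=A_{2m}$, then $g\mapsto|g|$ is an isomorphism $\Aut(\ZZ\Delta)\to\ZZ$. Otherwise $\Aut(\ZZ\Delta)=\langle\tau\rangle\times\Gamma$ and $\Gamma\cong\Aut(\Delta)$.
\end{itemize}
\end{prop}

If $Q$ is bipartite, then $\Gamma$ permutes the indecomposable projective $KQ$-modules. Indeed, they are precisely the vertices of $\ZZ\Delta$ lying at two consecutive heights.

We also need the following characterization of Dynkin type.

\begin{prop}[\cite{CYZ}]\label{CYZ}
The category $\DD(B)$ has finitely many indecomposable objects up to shift if and only if $B$ is derived equivalent to a product of path algebras of Dynkin quivers.
\end{prop}

\subsection{Orbit categories}
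Let $B$ have finite global dimension, and let $W$ be a $B$-bimodule such that $H=-\Lotimes_BW[1]$ is an autoequivalence of $\DD(B)$. Since $W$ is a module, $H$ lowers the top cohomological degree of every nonzero complex. Thus, for given $X$ and $Y$, we have $\Hom(X,H^iY)=0$ for almost all $i$. The indecomposable objects of the orbit category $\DD(B)/H$ correspond to the $H$-orbits of indecomposable objects of $\DD(B)$.

\begin{prop}[{\cite[Theorems 1 and 2]{Ke}}]\label{Keller}
Restriction along $B\ltimes W\to B$ induces a fully faithful functor
\[
\DD(B)/H\longrightarrow\Dsg(B\ltimes W).
\]
If $B$ is derived equivalent to a product of path algebras of Dynkin quivers, then it is a triangle equivalence.
\end{prop}

In the Dynkin case, the Auslander--Reiten quiver of $\DD(B)/H$ is the quotient of that of $\DD(B)$ by $H$ (see \cite[Proposition 1.3]{BMRRT}).

\section{Square roots of the shift}\label{roots}

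\subsection{The correspondence}

\begin{defi}\label{root}
An \emph{$n$-root} of an algebra $B$ is a tilting $B$-$B$-bimodule $R$ such that $R\Lotimes_BR\cong B[n]$ in $\DD(B)$.
\end{defi}

The isomorphism is not required to respect the left action of $B$. This accounts for the twist.

\begin{theorem}\label{bijection}
Let $B$ be an algebra, $R$ a finite dimensional $B$-$B$-bimodule, and $A=B\ltimes DR$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $R$ is an $n$-root of $B$.
\item[(2)] $A$ is a well-graded twisted $\frac n2$-Calabi--Yau algebra.
\end{itemize}
\end{theorem}

Every graded algebra $A=A_0\oplus A_1$ equals $B\ltimes DR$ for $B=A_0$ and $R=DA_1$. So this theorem gives the bijection of Theorem \ref{main1}.

\begin{proof}
We have $(DA)_{-1}=R$ and $(DA)_0=DB$. The right action of $A$ on $DA$ defines a morphism of graded complexes
\[
\mu:R\Lotimes_BA(1)\longrightarrow DA.
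\]
In internal degree $-1$ it is the identity of $R$. In internal degree $0$ it is the map $R\Lotimes_BDR\to DB$ induced by $r\otimes f\mapsto(b\mapsto f(br))$. The dual of this map is the canonical morphism $B\to\RHom_B(R,R)$. Therefore
\begin{equation}\label{mu}
\mu\text{ is a quasi-isomorphism}\iff B\to\RHom_B(R,R)\text{ is a quasi-isomorphism}.
\end{equation}

(1)$\Rightarrow$(2). By (\ref{mu}), $DA\cong R\Lotimes_BA(1)$. This complex is perfect, so $A$ has finite injective dimension as a left module. Since $\mu$ respects the left action of $B$, we obtain
\[
\nu^2(A)=DA\Lotimes_ADA\cong R\Lotimes_BDA(1)\cong R\Lotimes_BR\Lotimes_BA(2)\cong A(2)[n].
\]
The left-hand side is isomorphic to a bounded complex of injective modules. Hence $A$ also has finite injective dimension as a right module.

(2)$\Rightarrow$(1). Let $P$ be a minimal graded projective resolution of $DA$. It is bounded. The complex $\nu P$ is a minimal complex of graded injective modules, quasi-isomorphic to $A(2)[n]$. So it is a shift of the minimal injective resolution of $A(2)$.

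The module $A(2)$ is concentrated in degrees at most $-1$, and hence so is every term of its minimal injective resolution. If an indecomposable projective module is generated in degree $j$, then its image under $\nu$ has socle in degree $j$. Thus the terms of $P$ are generated in degrees at most $-1$. On the other hand, $DA$ is concentrated in degrees at least $-1$, and hence so is $P$. It follows that every term of $P$ is generated in degree $-1$.

Consequently $P\cong P'\otimes_BA(1)$, where $P'=P_{-1}$ is a bounded projective resolution of $R_B$. This says that $\mu$ is a quasi-isomorphism. By (\ref{mu}), we have $\End_B(R)\cong B$ and $\Ext^i_B(R,R)=0$ for $i>0$. Taking the part of internal degree $-2$ in
\[
A(2)[n]\cong\nu P\cong P'\otimes_BDA(1),
\]
we get $B[n]\cong P'\otimes_BR=R\Lotimes_BR$. In particular, $B$ lies in the thick subcategory generated by $R_B$. Thus $R$ is a tilting bimodule and an $n$-root.
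\end{proof}

\begin{prop}\label{infinite}
Let $R$ be an $n$-root of $B$ and $A=B\ltimes DR$. Then every simple $A$-module has infinite projective dimension.
\end{prop}

\begin{proof}
Let $X\neq0$ be a minimal bounded complex of graded projective $A$-modules. Let $a\leq c$ be the least and the greatest degree of a generator of a term of $X$. Let $X^{(j)}$ be the part of $X\otimes_AB$ of internal degree $j$. Then $X^{(a)}$ and $X^{(c)}$ are nonzero minimal complexes of projective $B$-modules, and
\[
X_a=X^{(a)},\qquad X_{c+1}=X^{(c)}\otimes_BDR.
\]
The first complex is not acyclic. The dual of the second is $\RHom_B(X^{(c)},R)$, which is nonzero because $R$ is tilting. So the cohomology of $X$ is nonzero in two different internal degrees. Hence $X$ cannot be the minimal projective resolution of a simple module.
\end{proof}

\subsection{Roots from tilting modules}

\begin{lemm}\label{grade}
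If $R$ is an $n$-root of $B$, then $\Ext^i_B(R,B)=0$ for all $i\neq n$. In particular, no nonzero $B$-module is both projective and injective.
\end{lemm}

\begin{proof}
Applying the equivalence $-\Lotimes_BR$ gives
\[
\Ext^i_B(R,B)\cong\Hom_{\DD(B)}(B[n],R[i]),
\]
which vanishes unless $i=n$. An indecomposable projective-injective module is a direct summand of every tilting module. Its existence would therefore contradict $\Hom_B(R,B)=0$.
\end{proof}

The converse holds once a second block is added.

\begin{theorem}\label{tilting}
For an algebra $C$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] There is a tilting $C$-module $T$ with $\Ext^i_C(T,C)=0$ for all $i\neq n$.
\item[(2)] $C$ is a direct factor of $A_0$ for some well-graded twisted $\frac n2$-Calabi--Yau algebra $A$.
\end{itemize}
If $T$ is basic and satisfies \emph{(1)}, then one can take
\[
A(T)=\bigl(C\times\End_C(T)\bigr)\ltimes D\bigl(T\oplus\Ext^n_C(T,C)\bigr).
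\]
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). By Theorem \ref{bijection}, $A_0$ has an $n$-root $R$. Let $e$ be the central idempotent of $A_0$ corresponding to $C$. Then $Re$ is a tilting $C$-module, and it has the required property by Lemma \ref{grade}.

(1)$\Rightarrow$(2). We may assume that $T$ is basic. Put $C'=\End_C(T)$ and $T^*=\Ext^n_C(T,C)$. The hypothesis says that $T^*\cong T^{-1}[n]$. So $T^*$ is a tilting $C$-$C'$-bimodule, and $R=T\oplus T^*$ is a tilting bimodule over $B=C\times C'$. Moreover
\[
R\Lotimes_BR\cong(T\Lotimes_CT^*)\oplus(T^*\Lotimes_{C'}T)\cong C'[n]\oplus C[n]=B[n].
\]
Now Theorem \ref{bijection} applies.
\end{proof}

\begin{exam}\label{examples}
\begin{itemize}
\item[(1)] Let $C=KQ$, where $Q$ is connected, acyclic and not linearly oriented of type $A$. Then $C$ has no projective-injective module, so $\Hom_C(DC,C)=0$. Hence $A(DC)$ is twisted $\frac12$-Calabi--Yau. More generally, we may use any tilting module without projective direct summands.
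\item[(2)] Let $C$ be $n$-representation infinite \cite{HIO}, for example the Beilinson algebra of $\mathbb{P}^n$. Then $\Ext^i_C(DC,C)=0$ for $i\neq n$. Hence $A(DC)$ is twisted $\frac n2$-Calabi--Yau.
\end{itemize}
By \cite[Theorem 1.5]{CIM}, the duplicated algebras of all these algebras are minimal Auslander--Gorenstein of self-injective dimension $n+1$.
\end{exam}

\subsection{Derived equivalences}
Conjugate roots give derived equivalent algebras.

\begin{lemm}\label{derived}
Let $R$ and $R'$ be $n$-roots of $B$ and $B'$, respectively. Suppose that there is a two-sided tilting complex $X$ of $B$-$B'$-bimodules with $R\Lotimes_BX\cong X\Lotimes_{B'}R'$ as complexes of bimodules. Then $A=B\ltimes DR$ and $A'=B'\ltimes DR'$ are derived equivalent.
\end{lemm}

\begin{proof}
By (\ref{dual}) and $DB\Lotimes_BX\cong X\Lotimes_{B'}DB'$, we have
\[
DR\Lotimes_BX\cong X\Lotimes_{B'}DR'.
\]
The complex $Y=X\Lotimes_{B'}A'$ generates the perfect derived category of $A'$. By adjunction,
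\[
\RHom_{A'}(Y,Y)\cong\RHom_{B'}(X,X)\oplus\RHom_{B'}(X,X\Lotimes_{B'}DR')\cong B\oplus DR.
\]
So $Y$ is a tilting complex. The grading of $A'$ induces a grading of $\End(Y)$. Its degree zero part is $B$, its degree one part is the bimodule $DR$, and all other parts vanish. Hence $\End(Y)\cong A$.
\end{proof}

\section{Algebras of finite Cohen--Macaulay type}\label{Dynkin}

In this section $n=1$. We let $A=B\ltimes DR$ be connected, where $R$ is a $1$-root of $B$ and $\gl B<\infty$. We put
\[
F=-\Lotimes_BR,\qquad H=-\Lotimes_BDR[1].
\]
By (\ref{dual}),
\begin{equation}\label{H}
H\cong F^{-1}\nu[1].
\end{equation}

The autoequivalence $F$ permutes the blocks of $\DD(B)$. Since $A$ is connected, this permutation is transitive. So we can write $B=\prod_{i\in\ZZ/s}B_i$, with each $B_i$ connected, in such a way that $F$ restricts to equivalences
\[
F_i:\DD(B_i)\longrightarrow\DD(B_{i+1}).
\]
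The condition $F^2(B)\cong B[1]$ becomes
\begin{equation}\label{two}
F_{i+1}F_i(B_i)\cong B_{i+2}[1]\qquad(i\in\ZZ/s).
\end{equation}
Conversely, consider any cyclic family of standard equivalences $F_i$ satisfying (\ref{two}) and such that each $F_i(B_i)$ is a module. The corresponding two-sided tilting complexes are concentrated in degree zero, and their direct sum is a $1$-root of $\prod_iB_i$.

\subsection{The Dynkin type}

\begin{prop}\label{finite}
The algebra $A$ has finite Cohen--Macaulay type if and only if $B_0$ is derived equivalent to the path algebra of a Dynkin quiver. In this case the type $\Delta$ of the quiver is neither $A_1$ nor $A_2$.
\end{prop}

\begin{proof}
Assume that $A$ has finite Cohen--Macaulay type. By Proposition \ref{Keller}, there are only finitely many $H$-orbits of indecomposable objects in $\DD(B)$. The shift permutes these orbits. So there is $N>0$ such that each indecomposable $X$ satisfies $X[N]\cong H^aX$ for some integer $a$, which is necessarily nonzero. The $H$-orbit of $X$ then consists of at most $|a|$ objects up to shift. Hence $\DD(B)$ has finitely many indecomposable objects up to shift, and Proposition \ref{CYZ} applies.

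Conversely, assume that $B_0$ is of Dynkin type. Then so is every $B_i$, and $\DD(B)$ has finitely many indecomposable objects up to shift. Some positive power of $H$ therefore sends each indecomposable object to a shift of itself. This shift is nonzero, because $H$ lowers the top cohomological degree. So there are finitely many $H$-orbits, and Proposition \ref{Keller} gives the assertion.

Finally, the only basic algebras derived equivalent to $K$ and $KA_2$ are these algebras themselves. Both have a projective-injective module, so they are excluded by Lemma \ref{grade}.
\end{proof}

From now on we assume that $A$ has finite Cohen--Macaulay type. We identify $\DD(B_0)$ with $\DD(KQ)$ by a standard equivalence, where $Q$ has type $\Delta$. By Proposition \ref{auto}, the autoequivalence $F_{s-1}\cdots F_0$ is an element
\[
g\in\Aut(\ZZ\Delta).
\]
Its conjugacy class $[g]$ depends neither on the identification nor on the choice of the block $B_0$. We call $(\Delta,s,[g])$ the \emph{type} of $A$.

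\begin{lemm}\label{degree}
We have $2|g|=sh$.
\end{lemm}

\begin{proof}
Applying (\ref{two}) $s$ times gives $g^2(B_0)\cong B_0[s]$. Now compare the sums of the heights of the indecomposable summands on the two sides.
\end{proof}

\begin{prop}\label{invariant}
The Auslander--Reiten quiver of $\Dsg(A)$ is $\ZZ\Delta/\langle u\rangle$, where
\[
u=g^{-1}\tau^s[2s],\qquad |u|=\frac{s(3h-4)}2.
\]
In particular, $\Dsg(A)$ has $s|\Delta_0|(3h-4)/4$ indecomposable objects, and it determines the type of $A$.
\end{prop}

\begin{proof}
The functor $H$ permutes the blocks of $\DD(B)$ cyclically. So Proposition \ref{Keller} gives
\[
\Dsg(A)\simeq\DD(B_0)/H^s.
\]
By (\ref{H}) and $\nu=\tau[1]$, the restriction of $H^s$ to $\DD(B_0)$ is $u$. Lemma \ref{degree} gives
\[
|u|=-\frac{sh}2-2s+2sh=\frac{s(3h-4)}2.
\]
Any two consecutive heights contain $|\Delta_0|$ vertices of $\ZZ\Delta$ in total. Hence $u$ has $|\Delta_0|\,|u|/2$ orbits.

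Since $h\geq4$, we have $|u|\geq4$, so $\langle u\rangle$ is an admissible group of automorphisms. By Riedtmann's structure theorem \cite{Rie}, the translation quiver $\ZZ\Delta/\langle u\rangle$ determines $\Delta$ and the conjugacy class of the subgroup $\langle u\rangle$. It therefore determines the conjugacy class of $u$, which is the generator with $|u|>0$. The value of $|u|$ then determines $s$. As $\tau$ and $[2]$ are central, we also recover $[g]$.
\end{proof}

\subsection{The classification}
We first show that the conditions found above are the only restrictions on the type.

\begin{prop}\label{existence}
Let $\Delta\neq A_1,A_2$ be a Dynkin diagram, let $s\geq1$, and let $g\in\Aut(\ZZ\Delta)$ satisfy $2|g|=sh$. Then there is an algebra of type $(\Delta,s,[g])$.
\end{prop}

\begin{proof}
Let $Q$ be a bipartite quiver of type $\Delta$, and put $B_i=C=KQ$ for all $i\in\ZZ/s$. Recall that $\tau$ and $[1]$ are central in $\Aut(\ZZ\Delta)$, and that $\rho(C)\cong C$ for every $\rho\in\Gamma$.

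First assume that $s$ is even. Then $\rho=g[-s/2]$ belongs to $\Gamma$. For $0\leq i\leq s-1$, define
\[
F_i=\begin{cases}
\tau^{-1}&(i\text{ even}),\\
\nu&(i\text{ odd},\ i\neq s-1),\\
\rho\nu&(i=s-1).
\end{cases}
\]
Since $\Delta\neq A_1,A_2$ and $Q$ is bipartite, no indecomposable projective $C$-module is injective. So $\tau^{-1}C$ is a module, as is $\nu C=DC$. Because $\nu\tau^{-1}=[1]$, condition (\ref{two}) holds, and $F_{s-1}\cdots F_0=\rho[s/2]=g$.

Next assume that $s$ is odd. Then $h$ is even, so $\Delta\neq A_{2m}$. By Proposition \ref{auto} (2), $|g|$ is even, and hence $4$ divides $h$. The automorphisms $\tau^{h/2}[1]$ and $\rho=g\tau^{sh/4}$ belong to $\Gamma$. In particular,
\begin{equation}\label{half}
\tau^{-h/2}C\cong C[1].
\end{equation}
In each $\tau$-orbit, the modules are the objects starting at the projective one and stopping just before the unique summand of $C[1]$ in that orbit. So (\ref{half}) shows that $\tau^{-h/4}C$ is a module. Define
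\[
F_i=\tau^{-h/4}\quad(0\leq i<s-1),\qquad F_{s-1}=\rho\tau^{-h/4}.
\]
Then (\ref{two}) follows from (\ref{half}), and $F_{s-1}\cdots F_0=g$.

In both cases the $F_i$ define a $1$-root $R$ of $B=C^s$. The algebra $B\ltimes DR$ is connected and has the required type.
\end{proof}

\begin{theorem}\label{classification}
Consider the connected well-graded twisted $\frac12$-Calabi--Yau algebras $A$ of finite Cohen--Macaulay type with $\gl A_0<\infty$. Taking the type gives a bijection between their derived equivalence classes and the triples $(\Delta,s,[g])$, where
\begin{itemize}
\item $\Delta$ is a Dynkin diagram other than $A_1$ and $A_2$,
\item $s$ is a positive integer, and
\item $[g]$ is a conjugacy class in $\Aut(\ZZ\Delta)$ with $2|g|=sh$.
\end{itemize}
For given $\Delta$ and $s$, such a class exists if and only if $s$ is even or $4$ divides $h$. The number of these classes is then the number of conjugacy classes of $\Gamma$.
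\end{theorem}

\begin{proof}
By Proposition \ref{finite} and Lemma \ref{degree}, the type is a triple of the stated form. Derived equivalent algebras have equivalent singularity categories, so they have the same type by Proposition \ref{invariant}. Every triple occurs by Proposition \ref{existence}.

Let $A$ and $A'$ have the same type, and mark the data attached to $A'$ with a prime. By Proposition \ref{auto} (1), there is a standard equivalence $E_0:\DD(B_0)\to\DD(B'_0)$ with $F'^sE_0\cong E_0F^s$. For $0\leq i\leq s-1$, put
\[
E_i=F'^iE_0F^{-i}:\DD(B_i)\longrightarrow\DD(B'_i).
\]
Then $F'_iE_i\cong E_{i+1}F_i$ for all $i\in\ZZ/s$. For $i<s-1$ this holds by definition, and for $i=s-1$ it follows from the choice of $E_0$. All these isomorphisms hold at the level of two-sided tilting complexes. So Lemma \ref{derived} shows that $A$ and $A'$ are derived equivalent.

It remains to count the classes. If $s$ is even, then $g=[s/2]$ satisfies $2|g|=sh$. If $4$ divides $h$, then $g=\tau^{-sh/4}$ does. We saw in the proof of Proposition \ref{existence} that one of these two conditions is necessary. The solutions of $2|g|=sh$ thus form a coset of $\Gamma$ containing a central element. By Proposition \ref{auto} (2), their conjugacy classes correspond to those of $\Gamma$.
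\end{proof}

The Coxeter numbers of $A_m$, $D_m$, $E_6$, $E_7$ and $E_8$ are $m+1$, $2m-2$, $12$, $18$ and $30$, respectively. The group $\Gamma$ is trivial for $A_{2m}$, $E_7$ and $E_8$. It is the symmetric group on three letters for $D_4$, and it has order two in all remaining cases. This gives the table in Theorem \ref{main3}, and part (3) of that theorem is contained in Proposition \ref{invariant}.

\begin{exam}
\begin{itemize}
\item[(1)] Let $Q$ be bipartite of type $A_3$ and $s=1$. Then $R=D(KQ)$ is a $1$-root, and $A=KQ\otimes_KK[x]/(x^2)$. Here $u=[1]$, and $A$ has six indecomposable non-projective Cohen--Macaulay modules. The second class with $(\Delta,s)=(A_3,1)$ is obtained by twisting $R$ with the nontrivial automorphism of $Q$.
\item[(2)] Let $Q$ be bipartite of type $D_5$, so that $h=8$. Then $KQ\ltimes D(\tau^{-2}KQ)$ is twisted $\frac12$-Calabi--Yau. It has five simple modules and $25$ indecomposable non-projective Cohen--Macaulay modules. Since five is not divisible by three, it is not derived equivalent to the tensor product of any algebra with an algebra from Theorem \ref{classical}.
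\item[(3)] For $\Delta=E_8$ the smallest possible value of $s$ is $2$. The corresponding algebra is unique up to derived equivalence. It is the algebra $A(DC)$ of Example \ref{examples} (1), with $C$ a path algebra of type $E_8$. It has $16$ simple modules and $344$ indecomposable non-projective Cohen--Macaulay modules.
\end{itemize}
\end{exam}

\end{document}
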